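\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Co}{\mathcal C}
\newcommand{\E}{\mathcal E_s}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\z}{\mathbf z}
\DeclareMathOperator{\Tail}{Tail}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A short proof of the $(s,p)$-harmonic approximation theorem]{A short proof of the $(s,p)$-harmonic approximation\\ of functions of least $W^{s,1}$-seminorm}
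\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Bucur, Dipierro, Lombardini, Maz\'on and Valdinoci on the limit as $p\searrow1$ of minimizers of the $W^{s,p}$-energy with varying exterior data. The minimality of the limit follows from one application of Fatou's Lemma, and the tails of the data need only be bounded in $L^1$. As complements, we recover their $\Gamma$-convergence theorems and show that $s$-minimal functions and weak solutions of the fractional $1$-Laplace equation coincide for arbitrary exterior data.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the behavior of minimizers of the $W^{s,p}$-energy when $s\in(0,1)$ is fixed and $p\searrow1$. Bucur, Dipierro, Lombardini, Maz\'on and Valdinoci~\cite{BDLMV} identified their limits as minimizers of the $W^{s,1}$-energy. Our aim is to prove this theorem from basic integration theory, with no result on fractional Sobolev spaces.

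In the local theory, the passage from $p$-harmonic functions to functions of least gradient was studied by Juutinen~\cite{J}. The limit equation is written with a bounded vector field in place of $\nabla u/|\nabla u|$, see~\cite{ABCM,MRS}.

The fractional $1$-Laplacian was introduced in~\cite{MRT}, and the minimizers of its energy were related to nonlocal minimal surfaces in~\cite{BDLV}. The results of~\cite{BDLV,BDLMV} are surveyed in~\cite{B1}. The later papers~\cite{B2,LZ} treat the limit $p\searrow1$ with a source term and zero exterior datum.

\medskip

We adopt the setting of~\cite{BDLMV}, which we always cite in its arXiv version. Throughout, $s\in(0,1)$, the set $\Omega\subset\Rn$ is open, bounded and Lipschitz, and all functions are measurable and real valued. Put $\Co\Omega:=\Rn\setminus\Omega$ and $Q(\Omega):=\R^{2n}\setminus(\Co\Omega)^2$. For $p\ge1$, the energy of $u\colon\Rn\to\R$ and the tail of $\varphi\colon\Co\Omega\to\R$ are
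\[
\E^p(u):=\frac1{2p}\iint_{Q(\Omega)}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dx\,dy,
\qquad
\Tail_s^p(\varphi;x):=\int_{\Co\Omega}\frac{|\varphi(y)|^p}{|x-y|^{n+sp}}\,dy .
\]
The space $\W^{s,p}(\Omega)$ consists of the functions on $\Rn$ whose restriction to $\Omega$ lies in $W^{s,p}(\Omega)$. Those equal to $\varphi$ a.e.\ in $\Co\Omega$ form the set $\W^{s,p}_\varphi(\Omega)$. In particular, $\W^{s,p}_0(\Omega)$ corresponds to $\varphi=0$.

\begin{definition}\label{def:min}
A function $u\in\W^{s,p}(\Omega)$ is an $(s,p)$-minimizer if $\E^p(u)$ is finite and $\E^p(u)\le\E^p(u+w)$ for every $w\in\W^{s,p}_0(\Omega)$.
\end{definition}

For $p=1$ there are two further notions, neither of which requires finite energy.

\begin{definition}\label{def:weak}
A function $u\in\W^{s,1}(\Omega)$ is $s$-minimal if, for every $w\in\W^{s,1}_0(\Omega)$,
\[
\iint_{Q(\Omega)}\frac{|(u+w)(x)-(u+w)(y)|-|u(x)-u(y)|}{|x-y|^{n+s}}\,dx\,dy\ge0 .
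\]
It is a weak solution of $(-\Delta)^s_1u=0$ in $\Omega$ if there is an antisymmetric $\z\colon Q(\Omega)\to[-1,1]$ such that $\z(x,y)(u(x)-u(y))=|u(x)-u(y)|$ a.e.\ and, for every $w\in\W^{s,1}_0(\Omega)$,
\[
\iint_{Q(\Omega)}\frac{\z(x,y)(w(x)-w(y))}{|x-y|^{n+s}}\,dx\,dy=0 .
\]
\end{definition}

Our main concern is the following theorem.

\begin{theorem}\label{thm:main}
Let $p_k\searrow1$, and let $\varphi_k,\varphi\colon\Co\Omega\to\R$ satisfy
\begin{equation}\label{hyp}
\sup_k\|\Tail_s^{p_k}(\varphi_k;\cdot)\|_{L^1(\Omega)}<\infty
\qquad\text{and}\qquad
\varphi_k\to\varphi\quad\text{a.e.\ in }\Co\Omega .
\end{equation}
For each $k$, let $u_k\in\W^{s,p_k}_{\varphi_k}(\Omega)$ be an $(s,p_k)$-minimizer.

Then $\Tail^1_s(\varphi;\cdot)\in L^1(\Omega)$, and a subsequence of $(u_k)$ converges in $L^1(\Omega)$ and a.e.\ in $\Rn$ to an $(s,1)$-minimizer $u\in\W^{s,1}_\varphi(\Omega)$.
\end{theorem}

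This contains \cite[Theorem~1.6]{BDLMV}, whose assumption $\sup_k\Tail_s^{p_k}(\varphi_k;\cdot)\in L^1(\Omega)$ implies the bound in~\eqref{hyp}.

The proof in~\cite{BDLMV} establishes an embedding $W^{s,p}(\Omega)\hookrightarrow W^{\sigma,1}(\Omega)$ for $\sigma<s$ and an a priori estimate, both uniform in $p$. It then passes to the limit separately in the energy of $u_k$ and in that of a competitor. It also quotes the compact embedding of $W^{\sigma,1}(\Omega)$ in $L^1(\Omega)$, the density of $C_c^\infty(\Omega)$ in $W^{s,1}(\Omega)$, and the fractional Hardy inequality.

We use none of these results. We compare $u_k$ with $u_k+w$ for a fixed $w$, and apply Fatou's Lemma to the difference of the two sides of the convexity inequality
\begin{equation}\label{convex}
|a+b|^p\le2^{p-1}\big(|a|^p+|b|^p\big).
\end{equation}
The energy of $u_k$ then appears only with the factor $2^{p_k-1}-1$, which tends to zero. So this energy has to be bounded, but it does not have to converge. What remains is a compactness lemma and an approximation lemma, each proved in a few lines by mollification.

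Avoiding the convergence of the energies has a second benefit. For varying data this convergence, asserted for competitors in \cite[Lemma~3.6]{BDLMV}, can fail, as Example~\ref{ex} shows. The present argument therefore also repairs that step.

Applying Fatou's Lemma to~\eqref{convex} is Novinger's device~\cite{N} for proving mean convergence in $L^p$, and working with a difference of energies along an a.e.\ convergent sequence is in the spirit of Brezis and Lieb~\cite{BL}. Our contribution is the observation that, as $p\searrow1$, this device carries minimality to the limit. The energy bound is obtained as in~\cite{BDLMV}, and the compactness lemma follows the usual proof of the Kolmogorov--Riesz criterion (see \cite[Lemma~3.1]{LZ} for a related estimate).

\medskip

The approximation lemma also gives the two $\Gamma$-convergence results \cite[Theorems~1.7 and~1.8]{BDLMV}.

\begin{theorem}\label{thm:gamma}
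As $p\searrow1$, the energies $\E^p$ $\Gamma$-converge to $\E^1$ in each of the following settings:
\begin{itemize}
\item[(i)] on $L^1_{\rm loc}(\Rn)$;
\item[(ii)] on $L^1(\Omega)$, when all functions are extended to $\Co\Omega$ by a fixed $\varphi$ such that
\[
\limsup_{p\searrow1}\|\Tail^p_s(\varphi;\cdot)\|_{L^1(\Omega)}<\infty .
\]
\end{itemize}
\end{theorem}

The last result concerns the limit equation.

\begin{theorem}\label{thm:weak}
\begin{itemize}
\item[(i)] A function $u\in\W^{s,1}(\Omega)$ is $s$-minimal if and only if it is a weak solution of $(-\Delta)^s_1u=0$ in $\Omega$.
\item[(ii)] If $\Tail^1_s(\varphi;\cdot)\in L^1(\Omega)$, then $\W^{s,1}_\varphi(\Omega)$ contains a weak solution.
\end{itemize}
\end{theorem}

In particular, the limit in Theorem~\ref{thm:main} is a weak solution. Theorem~\ref{thm:weak} contains \cite[Theorem~1.11]{BDLMV}, where $\z$ is built by a double limit under an additional tail condition, and it answers the question raised after that statement. We obtain $\z$ from the Hahn--Banach Theorem, by the classical argument that characterizes best approximations in $L^1$, see~\cite{KR,S}. The implication from weak solutions to minimality is the calibration argument of~\cite{BDLMV}, see also~\cite{C,P}. We do not revisit the ancillary results of~\cite{BDLMV} on regularity and on the limit $s\nearrow1$.

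\medskip

Section~\ref{sec:min} contains the whole proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:gamma} and~\ref{thm:weak} are proved in Sections~\ref{sec:gamma} and~\ref{sec:weak}, respectively.

\section{Convergence of $(s,p)$-minimizers to $(s,1)$-minimizers}\label{sec:min}

On $Q(\Omega)$ we use the customary notation
\[
Du(x,y):=\frac{u(x)-u(y)}{|x-y|^s},\qquad d\mu:=\frac{dx\,dy}{|x-y|^n},
\]
and we write $\|\cdot\|_p$ for the norm of $L^p(\mu)$. If $\bar\varphi$ denotes the extension of $\varphi$ by zero to $\Omega$, then
\begin{equation}\label{dict}
\|Du\|_p^p=2p\,\E^p(u)
\qquad\text{and}\qquad
\|D\bar\varphi\|_p^p=2\,\|\Tail^p_s(\varphi;\cdot)\|_{L^1(\Omega)} .
\end{equation}
We also fix a nonnegative $\rho\in C_c^\infty(B_1)$ with integral one, and set $\rho_r(h):=r^{-n}\rho(h/r)$.

\subsection{A compactness lemma}

One estimate gives both an $L^1$ bound, at a large scale, and compactness, at small scales.

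\begin{lemma}\label{lem:comp}
Let $p_k\ge1$, and let $v_k\in L^1(\Rn)$ vanish outside $\Omega$ and satisfy $\sup_k\|Dv_k\|_{p_k}^{p_k}<\infty$. Then a subsequence of $(v_k)$ converges in $L^1(\Omega)$ and a.e.
\end{lemma}

\begin{proof}
For $|x-y|<r$ we have
\[
|v_k(x)-v_k(y)|\le r^s\big(1+|Dv_k(x,y)|^{p_k}\big)
\qquad\text{and}\qquad
\rho_r(x-y)\le\|\rho\|_{L^\infty}|x-y|^{-n}.
\]
Integrating the first inequality against $\rho_r(x-y)$ over $\Omega\times\Rn$ gives
\begin{equation}\label{moll}
\|v_k-\rho_r*v_k\|_{L^1(\Omega)}\le r^s\big(|\Omega|+\|\rho\|_{L^\infty}\|Dv_k\|_{p_k}^{p_k}\big)\le Cr^s,
\end{equation}
with $C$ independent of $k$ and of $r>0$.

Take $R$ so large that $|\Omega|\,\|\rho_R\|_{L^\infty}\le\frac12$. Then $\|\rho_R*v_k\|_{L^1(\Omega)}\le\frac12\|v_k\|_{L^1(\Omega)}$, so~\eqref{moll} yields $\|v_k\|_{L^1(\Omega)}\le2CR^s$. Hence, for each fixed $r$, the sequence $(\rho_r*v_k)_k$ is bounded in $C^1(\Rn)$, and thus totally bounded in $L^1(\Omega)$ by the Arzel\`a--Ascoli Theorem. Since $r$ can be arbitrarily small in~\eqref{moll}, the sequence $(v_k)$ is totally bounded in $L^1(\Omega)$ too.
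\end{proof}

\subsection{An approximation lemma}

Our test functions are allowed to jump across $\partial\Omega$, which is why no Hardy inequality is needed. Let
\[
\T:=\{\chi_\Omega\psi\;|\;\psi\in C_c^\infty(\Rn)\}.
\]
Since $\Omega$ is bounded and Lipschitz, $|\Omega\triangle(\Omega+h)|\le C\min\{|h|,1\}$, and so
\begin{equation}\label{per}
\|D\chi_\Omega\|_q^q=\int_{\Rn}\frac{|\Omega\triangle(\Omega+h)|}{|h|^{n+sq}}\,dh<\infty
\qquad\text{for } q\in[1,1/s).
\end{equation}
A function $w\in\T$ satisfies $|Dw|\le C|x-y|^{1-s}$ on $\Omega\times\Omega$, and $|Dw|\le C|D\chi_\Omega|$ elsewhere. Therefore
\begin{equation}\label{test}
Dw\in L^q(\mu)\qquad\text{for all } w\in\T \text{ and } q\in[1,1/s).
\end{equation}

\begin{lemma}\label{lem:dens}
Let $w\in L^1(\Rn)$ vanish outside $\Omega$, with $Dw\in L^1(\mu)$. Then there are $w_j\in\T$ such that $w_j\to w$ in $L^1(\Omega)$ and $Dw_j\to Dw$ in $L^1(\mu)$.
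\end{lemma}

\begin{proof}
Truncation at the levels $\pm M$ increases neither $|w|$ nor $|Dw|$. By dominated convergence, we may thus assume that $|w|\le M$.

The functions $w_r:=\chi_\Omega(\rho_r*w)\in\T$ are bounded by $M$ and tend to $w$ a.e.\ as $r\searrow0$, hence also in $L^1(\Omega)$. Outside $\Omega\times\Omega$ we have $|Dw_r|\le M|D\chi_\Omega|$, so $Dw_r\to Dw$ in $L^1(\mu)$ there, by~\eqref{per} and dominated convergence. Finally, $F(x,y):=(w(x)-w(y))|x-y|^{-n-s}$ belongs to $L^1(\R^{2n})$, and the continuity of translations gives
\[
\int_{\Omega\times\Omega}|Dw_r-Dw|\,d\mu
\le\int_{B_r}\rho_r(h)\,\|F(\cdot-h,\cdot-h)-F\|_{L^1(\R^{2n})}\,dh\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Fix $q\in(1,1/s)$ and discard finitely many indices, so that $p_k\le q$. Since $\bar\varphi_k$ is a competitor for $u_k$, from~\eqref{hyp} and~\eqref{dict} we get
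\begin{equation}\label{bound}
\|Du_k\|_{p_k}\le\|D\bar\varphi_k\|_{p_k}\le C .
\end{equation}
By the triangle inequality, Lemma~\ref{lem:comp} applies to $v_k:=u_k-\bar\varphi_k$. Along a subsequence, $u_k$ therefore converges in $L^1(\Omega)$ and a.e.\ in $\Rn$ to a function $u$ that equals $\varphi$ in $\Co\Omega$. In particular, $Du_k\to Du$ and $D\bar\varphi_k\to D\bar\varphi$ $\mu$-a.e. By~\eqref{bound} and Fatou's Lemma, $Du$ and $D\bar\varphi$ belong to $L^1(\mu)$. Thus $\E^1(u)<\infty$, $u\in\W^{s,1}_\varphi(\Omega)$ and $\Tail^1_s(\varphi;\cdot)\in L^1(\Omega)$.

To prove minimality, let $w\in\T$. By~\eqref{convex},
\[
G_k:=2^{p_k-1}\big(|Du_k|^{p_k}+|Dw|^{p_k}\big)-|Du_k+Dw|^{p_k}\ge0 .
\]
Since $u_k+w$ is a competitor for $u_k$, we have $\|Du_k+Dw\|_{p_k}\ge\|Du_k\|_{p_k}$, and hence
\[
\int G_k\,d\mu\le\big(2^{p_k-1}-1\big)\|Du_k\|_{p_k}^{p_k}+2^{p_k-1}\|Dw\|_{p_k}^{p_k}.
\]
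The first term on the right tends to zero by~\eqref{bound}. The second tends to $\|Dw\|_1$, because $|Dw|^{p_k}\le|Dw|+|Dw|^q$, which is integrable by~\eqref{test}. Fatou's Lemma applied to $G_k$ now gives
\[
\|Du\|_1+\|Dw\|_1-\|Du+Dw\|_1\le\|Dw\|_1,
\]
that is, $\E^1(u)\le\E^1(u+w)$.

By Lemma~\ref{lem:dens}, this inequality extends to every $w\in\W^{s,1}_0(\Omega)$ with $Dw\in L^1(\mu)$. If $Dw\notin L^1(\mu)$, its right-hand side is infinite. Hence $u$ is an $(s,1)$-minimizer.
\end{proof}

\begin{remark}
The regularity of $\partial\Omega$ entered only through~\eqref{per}, for the exponent $1$ and one exponent $q>1$. So Theorem~\ref{thm:main} holds for every bounded open set with finite fractional perimeter of some order $\sigma\in(s,1)$.
\end{remark}

The next example shows that, under the assumptions of \cite[Theorem~1.6]{BDLMV}, the energies need not converge to the energy of the limit.

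\begin{example}\label{ex}
For $k$ so large that $\Omega\subset B_{k/2}$, let $\varphi_k:=k^s\chi_{\Co B_k}$. Then $\varphi_k\to0$ pointwise and, by scaling,
\[
\Tail_s^{p_k}(\varphi_k;x)=\int_{\Co B_1}\frac{dy}{|y-x/k|^{n+sp_k}}\longrightarrow c:=\frac{\mathcal H^{n-1}(\partial B_1)}{s}
\]
uniformly in $x\in\Omega$. These tails are bounded by a constant, so their supremum is integrable. If $v_k\in\W^{s,p_k}_{\varphi_k}(\Omega)$ is any sequence bounded in $L^1(\Omega)$, then $k^{-s}v_k\to0$ in $L^1(\Omega)$, and
\[
\liminf_{k\to\infty}\E^{p_k}(v_k)
\ge\liminf_{k\to\infty}\frac1{p_k}\int_\Omega|1-k^{-s}v_k(x)|^{p_k}\Tail_s^{p_k}(\varphi_k;x)\,dx
\ge c\,|\Omega|>0 .
\]
The minimal energy for the limit datum $\varphi=0$ is, however, zero. The choice $v_k=\bar\varphi_k$ satisfies the hypotheses of \cite[Lemma~3.6]{BDLMV} and violates its conclusion. The uses of that lemma with a fixed exterior datum are not affected.
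\end{example}

\section{$\Gamma$-convergence of the energies as $p\searrow1$}\label{sec:gamma}

As in~\cite{BDLMV}, the lower bound comes from Fatou's Lemma, and the upper bound from truncation and density.

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
Fix $p_k\searrow1$. In either setting, given $u_k\to u$, pass to a subsequence that realizes $\liminf_k\E^{p_k}(u_k)$ and converges a.e. Fatou's Lemma then gives the liminf inequality.

Let $\mathcal F$ be the upper $\Gamma$-limit of $\E^{p_k}$. Like every upper $\Gamma$-limit, it is lower semicontinuous \cite[Proposition~6.8]{DM}. We must show that $\mathcal F(u)\le\E^1(u)$ whenever $Du\in L^1(\mu)$. Using constant sequences and dominated convergence, we see that
\begin{equation}\label{good}
\mathcal F(v)\le\E^1(v)\qquad\text{if } Dv\in L^1(\mu)\cap L^q(\mu)\text{ for some }q>1 .
\end{equation}

In case (ii), the hypothesis gives $D\bar\varphi\in L^q(\mu)$ for some $q\in(1,1/s)$ and, by Fatou's Lemma, also $D\bar\varphi\in L^1(\mu)$. Let $w_j\in\T$ approximate $u-\bar\varphi$ as in Lemma~\ref{lem:dens}. By~\eqref{test} and~\eqref{good},
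\begin{equation}\label{upper}
\mathcal F(u)\le\liminf_{j\to\infty}\mathcal F(\bar\varphi+w_j)\le\lim_{j\to\infty}\E^1(\bar\varphi+w_j)=\E^1(u).
\end{equation}

In case (i), the truncations of $u$ converge to $u$ in $L^1_{\rm loc}(\Rn)$ and have no larger energy. By lower semicontinuity, we may assume that $|u|\le M$. Then $\varphi:=u|_{\Co\Omega}$ satisfies $|D\bar\varphi|\le M|D\chi_\Omega|$, so $D\bar\varphi\in L^q(\mu)$ for all $q\in[1,1/s)$, and~\eqref{upper} applies again.
\end{proof}

\section{Equivalence of $s$-minimal functions and weak solutions}\label{sec:weak}

Only in this section do we need the fractional Hardy inequality
\[
\int_\Omega\int_{\Co\Omega}\frac{|w(x)|}{|x-y|^{n+s}}\,dy\,dx\le C(n,s,\Omega)\,\|w\|_{W^{s,1}(\Omega)}
\qquad\text{for all } w\in W^{s,1}(\Omega),
\]
valid for bounded Lipschitz sets, see \cite[Proposition~A.2 and Corollary~A.3]{CL}. It shows that $Dw\in L^1(\mu)$ for every $w\in\W^{s,1}_0(\Omega)$, which is what makes the integrals in Definition~\ref{def:weak} converge.

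\begin{proof}[Proof of Theorem~\ref{thm:weak} (i)]
If $u$ is a weak solution and $w\in\W_0^{s,1}(\Omega)$, then $|Du+Dw|-|Du|\ge\z\,Dw$ a.e. Integrating with respect to $\mu$ shows that $u$ is $s$-minimal.

Conversely, let $u$ be $s$-minimal, and define a sublinear functional on $L^1(\mu)$ by
\[
N(g):=\int_{\{Du\ne0\}}\frac{Du}{|Du|}\,g\,d\mu+\int_{\{Du=0\}}|g|\,d\mu .
\]
For $w\in\W^{s,1}_0(\Omega)$, dominated convergence with majorant $|Dw|$ gives
\[
N(Dw)=\lim_{t\searrow0}\int\frac{|Du+t\,Dw|-|Du|}{t}\,d\mu\ge0 .
\]
By the Hahn--Banach Theorem, the zero functional on the subspace $\{Dw\;|\;w\in\W_0^{s,1}(\Omega)\}$ extends to a linear functional $\ell\le N$ on $L^1(\mu)$. Since $N\le\|\cdot\|_1$ and $\mu$ is $\sigma$-finite, we have $\ell(g)=\int\zeta g\,d\mu$ for some $\zeta$ with $|\zeta|\le1$.

If $g$ vanishes on $\{Du=0\}$, then $N(-g)=-N(g)$, which forces $\ell(g)=N(g)$. Hence $\zeta\,Du=|Du|$ a.e., while $\int\zeta\,Dw\,d\mu=0$ for all $w\in\W_0^{s,1}(\Omega)$. As $\mu$ is symmetric and $Du$, $Dw$ are antisymmetric, both properties pass to $\z(x,y):=\frac12\big(\zeta(x,y)-\zeta(y,x)\big)$. So $u$ is a weak solution.
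\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak} (ii)]
By~\eqref{dict}, $\bar\varphi$ has finite energy. If $(u_k)$ is a minimizing sequence for $\E^1$ in $\W^{s,1}_\varphi(\Omega)$, then Lemma~\ref{lem:comp} applies to $u_k-\bar\varphi$ with $p_k=1$. A subsequence of $(u_k)$ thus converges in $L^1(\Omega)$ and a.e., and its limit is an $(s,1)$-minimizer by Fatou's Lemma. This limit is $s$-minimal, hence a weak solution by~(i).
\end{proof}

\end{document}
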